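# Sharp asymptotics, uniqueness and phase coexistence in the König–Tóbiás routeing model

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Tóbiás determined the partition function of their Gibbsian routeing model at user density $\lambda$ up to a factor $e^{o(\lambda)}$. For every convex congestion penalty, including their main example at all parameter values, we determine it up to a factor $1+O(1/\lambda)$. We also prove that the minimiser of their variational formula is unique, which they left open. For nonconvex penalties we extend their free-energy formula and, under a nondegeneracy condition, obtain the same precision. The number of hops may be unbounded. Finally, uniqueness can fail without convexity when three hops are allowed, but not when only two are.

## 1. Introduction

### 1.1 The model

Let $W\subset\mathbb R^d$ be compact and contain the base station $o$. For each $\lambda$ there are $n=n(\lambda)$ users $X_1,\dots,X_n\in W$. We assume only that $L_\lambda=\lambda^{-1}\sum_i\delta_{X_i}$ converges weakly to a finite measure $\mu\ne0$. This holds almost surely for the Poisson users of [KT1].

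User $i$ chooses a sequence of relays, that is, a word $w_i$ over $[n]=\{1,\dots,n\}$ of length $0\le|w_i|<k_{\max}$. The *load* $m_j$ is the total number of occurrences of $j$ in these words. The Gibbs measure has partition function
$$
Z_\lambda=\sum_{w_1,\dots,w_n}\ \prod_{i}n^{-|w_i|}e^{-f_{|w_i|+1}(L_\lambda,X_i,X_{w_i})}\prod_je^{-\eta(m_j)} .
$$
Here $X_{w_i}$ lists the relay locations, and $f_k:\mathcal M(W)\times W^k\to\mathbb R$ is continuous. We have absorbed the parameters $\gamma,\beta$ of [KT1] into $f_k,\eta$. The *key example* of [KT1] is
$$
f_k(\mu,x_0,\dots,x_{k-1})=\gamma\sum_{l=1}^k\frac{\int\ell(|y-x_l|)\,\mu(dy)}{\ell(|x_{l-1}-x_l|)},\qquad \eta(m)=\beta m(m-1),\tag{1}
$$
where $x_k=o$, $\gamma>0$, $\beta\ge0$, and $\ell>0$ is continuous and nonincreasing.

### 1.2 Previous results

For $k_{\max}<\infty$ and real-valued superlinear $\eta$, König and Tóbiás [KT1, Theorems 1.2 and 1.4] proved
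$$
\log Z_\lambda=-\lambda\chi(\mu)+o(\lambda),\tag{2}
$$
where $\chi$ is the variational formula recalled below. They also proved that the empirical measures of routes and loads approach the set of its minimisers. They left open:

- uniqueness of the minimiser for $\beta>0$, and continuity of its tilting functions (§1.4 and §4.2);
- the case $k_{\max}=\infty$ (§1.8.7);
- convergence of the empirical load measures for $\beta=0$ (§1.6).

The sequel [KT2] analyses the minimiser for $\beta=0$. I know of no later improvement of (2).

Determinantal prefactors are known in related problems. These include permanents of dense doubly stochastic matrices [Mc], Gibbs permutations [Tr, DLP], Laplace integrals of i.i.d. sums [Bo], and corrections to the Bethe approximation [Mo]. Those results do not cover the present model, and we do not use them. Our strategy of checking that an approximate formula nearly solves an exact recursion is in the spirit of [LW].

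### 1.3 Hypothesis and notation

We allow $2\le k_{\max}\le\infty$ and $\eta:\mathbb N_0\to\mathbb R\cup\{+\infty\}$, with $\eta(0),\eta(1)$ finite. For a constant $b_0$, $x\in W$ and $w\in W^r$ with $r<k_{\max}$, put
$$
\phi(m)=e^{\eta(0)-\eta(m)-b_0m},\qquad a(x,w)=e^{b_0r+f_1(\mu,x)-f_{r+1}(\mu,x,w)}.
$$
Define $a_\lambda$ in the same way with $L_\lambda$ in place of $\mu$. Throughout we assume:

**(H)** For some $b_0$, $A$ and $\theta<1$, the sequence $\phi$ is nonincreasing and $a_\lambda(x,w)\le A\theta^{|w|}$ for all large $\lambda$.

For $k_{\max}<\infty$, (H) says only that the increments of $\eta$ are bounded below. This is true for every convex or eventually nondecreasing $\eta$. In the key example (H) also holds for $k_{\max}=\infty$, with $b_0=0$, since each hop costs at least $\gamma L_\lambda(W)\ell(\operatorname{diam}W)/\ell(0)$.

Because $\sum_i|w_i|=\sum_jm_j$, the partition function with weights $a_\lambda,\phi$ is
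$$
\hat Z_\lambda=Z_\lambda\exp\sum_i\big(f_1(L_\lambda,X_i)+\eta(0)\big).
$$

**The variational formula.** Let $\bar\mu=\mu/\mu(W)$. For a measure $\omega$ on $W$, let $\omega^\otimes=\sum_{r<k_{\max}}\omega^{\otimes r}$, a measure on $\bigsqcup_rW^r$. Write $\mathrm{KL}(\nu|\nu')=\int\log\frac{d\nu}{d\nu'}d\nu$.

A *setting* consists of probability kernels $\kappa_x(dw)$ and $\sigma_x(m)$ such that $\rho(x)=\sum_mm\sigma_x(m)$ is $\bar\mu$-integrable and
$$
\int\bar\mu(dx)\int\kappa_x(dw)\sum_l\delta_{w_l}=\rho\bar\mu.
$$
Define
$$
J(\kappa,\sigma)=\int\big[\mathrm{KL}(\kappa_x\,|\,a(x,\cdot)\bar\mu^\otimes)+\jmath(x)\big]\bar\mu(dx),\qquad
\jmath=\sum_m\sigma(m)\log\frac{\sigma(m)\,m!}{\phi(m)}-\rho\log\rho+\rho .
$$
The first term is bounded below and $\jmath\ge \mathrm{KL}(\sigma|\mathrm{Poi}(\rho))\ge0$, so $J$ is well defined. Put
$$
\chi(\mu)=\int\big(f_1(\mu,x)+\eta(0)\big)\mu(dx)+\mu(W)\inf J.\tag{3}
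$$
This is the formula of [KT1]. Indeed, write their route and load measures as $\mu(dx)\kappa_x(dw)$ and $\mu(dx)\sigma_x(m)$. Their functional $\mathrm I+\gamma\mathrm S+\beta\mathrm M$ then becomes the right side of (3) with $J$ in place of $\inf J$.

**The saddle equations.** Let $Q(s)=\sum_m\phi(m)s^m/m!$ and $q=\log Q$. For $\omega(W)\le1$ put
$$
P(x,\omega)=\int a(x,w)\,\omega^\otimes(dw),\qquad \mathsf p(\omega)=\int\log P(x,\omega)\,\bar\mu(dx),
$$
$$
T_\omega(y)=\partial_s\mathsf p(\omega+s\delta_y)\big|_{s=0},\qquad \mathsf K_\omega(y,z)=\partial_sT_{\omega+s\delta_z}(y)\big|_{s=0}.
$$
A *solution* is a pair of positive continuous functions $u,t$ on $W$ with
$$
t=T_{u\bar\mu},\qquad u=q'(t).
$$
Given a solution, let $\mathsf K$ be the operator on $L^2(\bar\mu)$ with kernel $\mathsf K_{u\bar\mu}$, and set
$$
\mathsf F=\mathsf p(u\bar\mu)+\int(q(t)-ut)\,d\bar\mu,\qquad \Delta=\det\big(I-\mathsf K\,q''(t)\big).
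$$
The determinant is Fredholm's series for the continuous kernel $\mathsf K_{u\bar\mu}(y,z)q''(t(z))$. Each solution defines a setting
$$
\kappa^*_x(dw)=\frac{a(x,w)(u\bar\mu)^\otimes(dw)}{P(x,u\bar\mu)},\qquad\sigma^*_x(m)=\frac{\phi(m)t(x)^m}{m!\,Q(t(x))},\qquad\rho^*=ut,\tag{4}
$$
and substitution gives $J(\kappa^*,\sigma^*)=-\mathsf F$. All these definitions also apply with $L_\lambda$ in place of $\mu$.

### 1.4 New results

**Theorem 1.** *Let $\eta$ be convex.*

*(a) There is exactly one solution. The setting (4) is the unique minimiser of $J$, up to null sets.*

*(b) As $\lambda\to\infty$,*
$$
\boxed{\,Z_\lambda=\frac{e^{-\lambda\chi(L_\lambda)}}{\sqrt{\Delta(L_\lambda)}}\,\big(1+O(1/\lambda)\big)\,}\qquad\text{and}\qquad\Delta(L_\lambda)\to\Delta(\mu)\in(0,\infty).
$$

*(c) Under the Gibbs measure, for each $r$ and $m$, the following limits hold weakly in probability:*
$$
\frac1\lambda\sum_{i:|w_i|=r}\delta_{(X_i,X_{w_i})}\to\mu(dx)\kappa_x^*(dw)\big|_{W^{r+1}},\qquad\frac1\lambda\sum_{j:m_j=m}\delta_{X_j}\to\sigma^*_x(m)\mu(dx).
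$$

This covers the key example for all $\gamma>0$, $\beta\ge0$ and $2\le k_{\max}\le\infty$.

For general $\eta$, attach to each solution the operators
$$
\Sigma=I+\sqrt{u/t}\;\mathsf K\,\sqrt{u/t},\qquad V=1+tq''(t)/u .
$$
The function $V>0$ is the variance-to-mean ratio of $\sigma^*$. The quadratic form of $\Sigma$ at $g\sqrt{ut}$ equals $\int\operatorname{Var}_{\kappa^*_x}(\sum_lg(w_l))\,\bar\mu(dx)$, which is positive for $g\neq0$. As $\Sigma-I$ is compact, $\Sigma$ is invertible.

Call a solution *stable* if $\Sigma^{-1}+V^{-1}-I$ is positive definite. Call it *maximal* if it maximises $\mathsf F$ among solutions.

**Theorem 2.** *Assume only (H).*

*(a) Maximal solutions exist, $\min J=-\max\mathsf F$, and (2) holds.*

*(b) If all maximal solutions are stable, there are finitely many of them, $(u^\alpha,t^\alpha)$. Each is the uniform limit of solutions for $L_\lambda$, whose values $\mathsf F^\alpha_\lambda,\Delta^\alpha_\lambda$ satisfy $\Delta^\alpha_\lambda\to\Delta^\alpha>0$ and*
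$$
\hat Z_\lambda=\big(1+O(1/\lambda)\big)\sum_\alpha e^{n\mathsf F^\alpha_\lambda}(\Delta_\lambda^\alpha)^{-1/2}.
$$

*(c) If $k_{\max}=2$, Theorem 1(a) and (b) hold without convexity.*

**Theorem 3.** *Let $k_{\max}=3$, and take $f_k$ from (1) with $\ell=1$ on $[0,\operatorname{diam}W]$. There is a real-valued, eventually increasing, superlinear $\eta$ for which $J$ has two minimisers whose midpoint is not a minimiser.*

So uniqueness is false in the full generality of [KT1]. Since $\mathrm S$ and $\mathrm M$ are affine, Theorem 3 also shows that the assertion in [KT1, §1.3] that $\mathrm I$ is convex is incorrect for $k_{\max}=3$.

We do not treat penalties with unbounded downward jumps, which [KT1] permits. We claim no prefactor when a maximal solution is not stable.

## 2. A non-asymptotic formula

The core result needs no geometry. A *system* has $n$ relays and at most $n$ users, with the following data.

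- User $i$ has weights $0\le a_i(w)\le A\theta^{|w|}$ on words over $[n]$, with $a_i(\varnothing)\ge1/A$.
- Relay $j$ has a nonincreasing log-concave sequence $\phi_j\ge0$, with $\phi_j(0)>0$.

Let $w[j]$ be the multiplicity of $j$ in $w$, and $u^w=\prod_ju_j^{w[j]}$. In this section we write
$$
Z=\sum_{(w_i)}\prod_ia_i(w_i)n^{-|w_i|}\prod_j\phi_j(m_j),\qquad P_i(u)=\sum_wa_i(w)n^{-|w|}u^w,\qquad Q_j(s)=\sum_m\phi_j(m)\frac{s^m}{m!},
$$
and $p=\sum_i\log P_i$, $q_j=\log Q_j$, $q(t)=\sum_jq_j(t_j)$.

A *saddle* of $(p,q)$ is a point $(u,t)\in[0,1]^n\times[0,\infty)^n$ with $t=\nabla p(u)$ and $u=\nabla q(t)$. At a saddle put
$$
F=p(u)+q(t)-u\cdot t,\quad K=\nabla^2p(u),\quad D=\operatorname{diag}(q_j''(t_j)),\quad Y=e^F|\det(I-KD)|^{-1/2}.
$$

**Theorem 4.** *Every system has exactly one saddle. There $\det(I-KD)>0$, and*
$$|\log Z-\log Y|\le C(A,\theta)/n .$$

### 2.1 Convex classes of pairs

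We need to interpolate between systems. Consider pairs $(p,q)$ with $q(t)=\sum_jq_j(t_j)$, where $p$ is smooth near $[0,1]^n$ and each $q_j$ is smooth near $[0,\infty)$. Fix $\Lambda$. A pair is *regular* if, on these sets,

- **(R1)** $\partial_jp\ge0$, and all partial derivatives of $p$ of order $k\in\{1,2,3,4\}$ are bounded by $\Lambda n^{1-k}$;
- **(R2)** $0\le q_j'\le1$, and $|q_j^{(k)}|\le\Lambda$ for $2\le k\le4$.

It is *tame* if in addition

- **(R3)** $\operatorname{diag}(u)\nabla^2p(u)\operatorname{diag}(u)+\operatorname{diag}(u_j\partial_jp(u))\succeq0$;
- **(R4)** $q_j''\le0$, and $sq_j''(s)\ge-(1-e^{-\Lambda})q_j'(s)$ for $s\in[0,\Lambda]$.

Both classes are closed under convex combinations.

*Systems are tame, for some $\Lambda=\Lambda(A,\theta)$.* We have $P_i\ge1/A$, and the $k$th partial derivatives of $P_i$ are at most $An^{-k}\sum_rr^k\theta^r$. This gives (R1). Condition (R3) is the convexity of $y\mapsto\log P_i(e^y)$. Monotonicity of $\phi_j$ gives $0\le Q_j^{(k+1)}\le Q_j^{(k)}$, and hence (R2).

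For (R4), let $m$ have law proportional to $\phi_j(m)s^m/m!$. Log-concavity gives
$$
sq_j''(s)=\operatorname{Cov}\big(m,\phi_j(m+1)/\phi_j(m)\big)\le0.
$$
By Cauchy–Schwarz, and without using log-concavity,
$$
sq_j'+s^2q_j''=\operatorname{Var}m\ge\mathbb P(m=0)\,\mathbb Em^2\ge e^{-s}sq_j'.\tag{5}
$$

When $I-KD$ is invertible, write
$$
G=(I-KD)^{-1}K,\qquad R=(I-KD)^{-1}=I+GD,\qquad H=DR=D+DGD.
$$
The matrices $G$ and $H$ are symmetric. For vectors and matrices, $|\cdot|_\infty$ denotes the largest absolute entry and $|\cdot|_1$ the sum of absolute entries.

**Lemma 5.** *A tame pair has exactly one saddle. There $\det(I-KD)>0$, $|\log\det(I-KD)|\le C$ and $|G|_\infty\le C/n$, with $C=C(\Lambda)$.*

*Proof.* Brouwer's theorem for $u\mapsto\nabla q(\nabla p(u))$ gives existence. Every saddle has $t\in[0,\Lambda]^n$.

If $q_j'(0)=0$, then $q_j'\equiv0$, so $u_j=0$ at every saddle. For the other $j$, (R4) shows that $q_j'>0$ and that $sq_j'(s)$ is strictly increasing on $[0,\Lambda]$. By (R3), $p$ is convex in the logarithms of these coordinates. Hence two saddles $(u,t)$ and $(\tilde u,\tilde t)$ satisfy, summing over these $j$,
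$$
\sum_j(u_jt_j-\tilde u_j\tilde t_j)(\log u_j-\log\tilde u_j)\ge0.
$$
But $u_j>\tilde u_j$ implies $t_j<\tilde t_j$, and so $u_jt_j<\tilde u_j\tilde t_j$. Thus every term with $u_j\neq\tilde u_j$ is negative, which proves uniqueness.

Let $S=(-D)^{1/2}$, and note that $S_{jj}=0$ when $u_j=0$. Conditions (R3) and (R4) give $I+SKS\succeq e^{-\Lambda}I$. Also $\det(I-KD)=\det(I+SKS)$, and both $SKS$ and its square have trace $O(1)$. The determinant bounds follow. Finally,
$$G=K-KS(I+SKS)^{-1}SK,$$
and the rows of $K$ have Euclidean norm $O(n^{-1/2})$. ∎

By uniqueness and compactness, the saddle moves continuously along any segment of tame pairs.

### 2.2 Perturbing a saddle

At a saddle of a regular pair with $|G|_\infty=O(1/n)$, define
$$
\alpha_l=\tfrac12\sum_{j,k}H_{jk}\partial_{jkl}p(u),\qquad\tau_j=\tfrac12G_{jj}q_j'''(t_j),\qquad\zeta=R\alpha+G\tau.
$$
Since $|H|_1=O(n)$ and $R$ has bounded absolute row sums, all three vectors have entries $O(1/n)$. For a function $P$ of $u$ and a function $B$ of $t$, set
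$$
\mathcal UP=\tfrac12\operatorname{tr}(H\nabla^2P)+(D\zeta+\tau)\cdot\nabla P,\qquad\mathcal TB=\tfrac12\operatorname{tr}(G\nabla^2B)+\zeta\cdot\nabla B,
$$
evaluated at the saddle. The chain rule and $H=D+DGD$ give the identity on which the proof rests:
$$
\mathcal UP=\mathcal T(P\circ\nabla q)+\tfrac12\sum_jD_{jj}\partial_j^2P.\tag{6}
$$

Consider a perturbation $\psi(u)$, $b(t)=\sum_jb_j(t_j)$. We say it has *size at most $r$* if, for $k=1,2,3$, the $k$th partial derivatives of $\psi$ are bounded by $rn^{-k}$ and $\sum_j\sup_{[0,\Lambda]}|b_j^{(k)}|\le r$.

**Lemma 6.** *Let $(p+s\psi,q+sb)$, $0\le s\le1$, be regular pairs, with $(\psi,b)$ of size at most $r$. Let $(u(s),t(s))$ be a continuous family of saddles at which $I-KD$ is invertible and $|G|_\infty\le\Lambda'/n$. Then $F'(s)=\psi(u(s))+b(t(s))$. With right sides evaluated at $s=0$,*
$$
F(1)-F(0)=\psi+b+O(r^2/n),\tag{7}
$$
$$
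t(1)-t(0)=R\nabla\psi+G\nabla b+O(r^2/n^2)\quad\text{entrywise},\tag{8}
$$
$$
\log\frac{Y(1)}{Y(0)}=\psi+b+E+O\Big(\frac{r^2+r^3}{n^2}\Big),\qquad E=O\Big(\frac{r+r^2}n\Big).\tag{9}
$$
*If $b=0$, then $E=e^{-\psi}\mathcal Ue^\psi$. If $\psi=0$, then $E=e^{-b}\mathcal Te^b$. The constants depend only on $\Lambda,\Lambda'$.*

*Proof.* The family is smooth by the implicit function theorem. Dots denote $d/ds$, and $p,q$ now denote the pair at parameter $s$. Put $g=\nabla\psi(u(s))$ and $h=\nabla b(t(s))$.

The linear system $x=Ky+g_0$, $y=Dx+h_0$ has the solution $x=Rg_0+Gh_0$, $y=Hg_0+R^{\mathsf T}h_0$. Therefore
$$
n|x|_\infty+|y|_1\le C(n|g_0|_\infty+|h_0|_1).\tag{10}
$$
Differentiating the saddle equations gives $\dot t=K\dot u+g$ and $\dot u=D\dot t+h$. Also
$$
\dot K=\nabla^2\psi+\nabla^3p[\dot u],\qquad\dot D_{jj}=b_j''+q_j'''\dot t_j.
$$
Consequently
$$
n|\dot t|_\infty+|\dot u|_1=O(r),\qquad n^2|\dot K|_\infty+|\dot D|_1=O(r),\qquad n|\dot g|_\infty+|\dot h|_1=O(r^2/n).
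$$
The pair $(\ddot t,\ddot u)$ solves the same system with $g_0=\dot K\dot u+\dot g$ and $h_0=\dot D\dot t+\dot h$. By (10), $n|\ddot t|_\infty+|\ddot u|_1=O(r^2/n)$, which proves (8).

Next,
$$
\ddot K=2\nabla^3\psi[\dot u]+\nabla^4p[\dot u,\dot u]+\nabla^3p[\ddot u],\qquad\ddot D_{jj}=2b_j'''\dot t_j+q_j^{(4)}\dot t_j^2+q_j'''\ddot t_j,
$$
and $\dot G=R\dot KR^{\mathsf T}+G\dot DG$. Hence
$$
n^2|\ddot K|_\infty+|\ddot D|_1=O(r^2/n),\qquad n^2|\dot G|_\infty+|\dot H|_1=O(r).
$$

Stationarity gives $\dot F=\psi+b$. So $\ddot F=g\cdot\dot u+h\cdot\dot t=O(r^2/n)$, which proves (7), and the third derivative of $F$ is $O(r^3/n^2)$. For $L=-\frac12\log|\det(I-KD)|$ we have
$$
\dot L=\tfrac12\operatorname{tr}(H\dot K)+\tfrac12\operatorname{tr}(G\dot D)=O(r/n),\qquad\ddot L=O(r^2/n^2).
$$
Taylor's formula now gives (9), with
$$
E=\tfrac12\ddot F+\dot L=\tfrac12(g\cdot\dot u+h\cdot\dot t)+\tfrac12\operatorname{tr}(H\nabla^2\psi)+\tfrac12\operatorname{tr}(G\nabla^2b)+\alpha\cdot\dot u+\tau\cdot\dot t .
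$$
If $b=0$, then $\dot u=Hg$ and $\dot t=Rg$. Since $H\alpha+R^{\mathsf T}\tau=D\zeta+\tau$, we get $E=e^{-\psi}\mathcal Ue^\psi$. If $\psi=0$, then $\dot u=R^{\mathsf T}h$ and $\dot t=Gh$, which gives $E=e^{-b}\mathcal Te^b$. ∎

### 2.3 Proof of Theorem 4

Keep $n$ fixed and induct on the number of users, simultaneously for all choices of the $\phi_j$. With no users, $t=0$, $K=0$ and $Z=Y=\prod_j\phi_j(0)$.

Take a system with fewer than $n$ users, with saddle $(u,t)$ and value $Y$. Add a user with weights $a(w)$ and series $P$, and let $Z^+,Y^+$ refer to the enlarged system.

For a word $w$, let $Z_w,Y_w$ refer to the old users with each $\phi_j$ replaced by $\phi_j(\cdot+w[j])$. This is again a system unless some shifted sequence vanishes identically. In that case put $Z_w=Y_w=0$. Then
$$
Z^+=\sum_wa(w)n^{-|w|}Z_w.
$$
All terms are nonnegative, and there are at most $n$ induction steps. So it suffices to prove, uniformly over systems, that
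$$
\sum_wa(w)n^{-|w|}Y_w=Y^+e^{O(n^{-2})}.\tag{11}
$$

*Adding the user.* The perturbation $\psi=\log P$ has size $O(1)$. By Lemmas 5 and 6, $Y^+/Y$ is bounded above and away from zero, and
$$
Y^+/Y=P(u)+\mathcal UP+O(n^{-2}).\tag{12}
$$

*Shifting the loads.* Let $r=|w|$ and
$$B_w(t)=\prod_jQ_j^{(w[j])}(t_j)/Q_j(t_j).$$
At most $r$ factors differ from $1$. They lie in $[0,1]$ and have uniformly bounded first and second derivatives, so $\mathcal TB_w=O(r^2/n)$. We claim that
$$
Y_w/Y=B_w+\mathcal TB_w+O(r^4/n^2).\tag{13}
$$
This is trivial if $B_w\equiv0$. Otherwise $b=\log B_w\le0$ has size $O(r)$, by (R2) for the two systems. If $r^2\le n$, exponentiating (9) gives (13). For every $r$, the inequality $\dot F=b\le0$ and Lemma 5 give $Y_w/Y\le C$. This implies (13) when $r^2>n$.

*Summing over words.* If $w$ has at least $r-1$ distinct letters, then $Q_j''/Q_j=u_j^2+D_{jj}$ gives exactly
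$$
B_w=u^w+\tfrac12\sum_jD_{jj}\partial_j^2u^w.
$$
The other words form a fraction at most $r^4/n^2$ of those of length $r$. For them the two sides differ by $O(r^2)$. Since $a(w)\le A\theta^r$,
$$
\sum_wa(w)n^{-|w|}B_w=P+\tfrac12\sum_jD_{jj}\partial_j^2P+O(n^{-2}).
$$
As functions of $t$, $B_w$ and $(\nabla q)^w$ coincide unless $w$ repeats a letter. Such words form a fraction at most $r^2/n$, and $\mathcal T$ of either function is $O(r^2/n)$. Thus
$$
\sum_wa(w)n^{-|w|}\mathcal TB_w=\mathcal T(P\circ\nabla q)+O(n^{-2}).
$$
By (13) and (6), the left side of (11) is $Y\,(P+\mathcal UP+O(n^{-2}))$. Comparison with (12) proves (11) for large $n$. For bounded $n$, (11) follows from $Y_\varnothing=Y$, $Y_w\le CY$ and $Y^+\asymp Y$. ∎

### 2.4 Asymptotic independence

At the saddle of a system, define probability laws $\kappa_i(w)\propto a_i(w)n^{-|w|}u^w$ and $\sigma_j(m)\propto\phi_j(m)t_j^m/m!$.

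**Corollary 7.** *Let $I_0$ and $I_1$ be sets of at most $k$ users and relays respectively. Let $1\le g_i\le2$ and $c_j\in\mathbb N_0$. Under the Gibbs measure,*
$$
\mathbb E\prod_{i\in I_0}g_i(w_i)\prod_{j\in I_1}\mathbf 1\{m_j\le c_j\}=\big(1+O_k(1/n)\big)\prod_{i\in I_0}\kappa_i(g_i)\prod_{j\in I_1}\sigma_j([0,c_j]).
$$

*Proof.* The left side is $Z'/Z$, where $Z'$ has weights $a_ig_i$ and $\phi_j\mathbf 1_{[0,c_j]}$ at the chosen indices. These weights form a system, and the perturbation has size $O(k)$. Apply Theorem 4 to both systems, and then (9). The product on the right is $e^{\psi+b}$. ∎

## 3. Proof of Theorem 1

From now on $q=\log Q$ is again the scalar function of §1.3, and $p$ is built from $a_i(w)=a_\lambda(X_i,X_w)$. A superscript $\lambda$ marks objects defined from $L_\lambda$. For $\omega=n^{-1}\sum_ju_j\delta_{X_j}$,
$$
p(u)=n\,\mathsf p^\lambda(\omega),\qquad\partial_jp(u)=T^\lambda_\omega(X_j),\qquad\partial_{jk}p(u)=n^{-1}\mathsf K^\lambda_\omega(X_j,X_k).
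$$
So saddles of $(p,\sum_jq(t_j))$ are exactly the restrictions to the users of solutions for $L_\lambda$. Under this correspondence $F=n\mathsf F$ and $\det(I-KD)=\Delta$.

We repeatedly use the following continuity property.

**(C)** If measures $\omega_\lambda$ of mass at most $1$ converge weakly to $\omega$, then $\mathsf p^\lambda(\omega_\lambda)\to\mathsf p(\omega)$. Moreover $T^\lambda_{\omega_\lambda}\to T_\omega$ and $\mathsf K^\lambda_{\omega_\lambda}\to\mathsf K_\omega$ uniformly, and the limits are continuous.

Indeed, $a_\lambda\to a$ uniformly on each compact set $W^{r+1}$, and $\omega_\lambda^{\otimes r}\to\omega^{\otimes r}$. Each term of $P$ and of its first two variations therefore converges uniformly in the remaining variables. Hypothesis (H) controls the tails, and $P\ge1$. Note also that every sequence of measures of mass at most $1$ has a convergent subsequence.

*Existence.* For convex $\eta$, the sequence $\phi$ is log-concave. Theorem 4 then gives a solution for $L_\lambda$. By (C), every sequence of these solutions has a subsequence converging uniformly to a solution for $\mu$.

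*Uniqueness.* Fix a solution and its setting (4). Put $\mathfrak h=\rho\log(\rho/\rho^*)-\rho+\rho^*$. For any setting with $J<\infty$, direct substitution gives
$$
\int\mathrm{KL}(\kappa_x|a\bar\mu^\otimes)\,d\bar\mu=\int\big[\mathrm{KL}(\kappa_x|\kappa_x^*)+\rho\log u\big]d\bar\mu-\mathsf p(u\bar\mu),
$$
$$
\jmath=\mathrm{KL}(\sigma|\sigma^*)-\mathfrak h-\rho\log u-q(t)+ut .
$$
Adding these,
$$
J+\mathsf F=\int\big[\mathrm{KL}(\kappa_x|\kappa^*_x)+\mathrm{KL}(\sigma_x|\sigma_x^*)-\mathfrak h(x)\big]\bar\mu(dx).\tag{14}
$$
This identity does not use convexity.

For convex $\eta$, the function $q$ is concave. The Gibbs variational inequality gives, for every $z>0$,
$$
\mathrm{KL}(\sigma|\sigma^*)\ge\rho\log z-\big(q(zt)-q(t)\big)\ge\rho\log z-(z-1)\rho^*.
$$
Optimising over $z$ gives $\mathrm{KL}(\sigma|\sigma^*)\ge\mathfrak h$. Hence
$$J+\mathsf F\ge\int\mathrm{KL}(\kappa_x|\kappa_x^*)\,d\bar\mu .$$
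So (4) is a minimiser, and every minimiser has $\kappa=\kappa^*$. Then $\rho=\rho^*$, and (14) forces $\sigma=\sigma^*$. Since $\kappa^*$ determines $u\bar\mu$, the solution is unique too. This proves (a), and the same argument applies to $L_\lambda$.

*Parts (b) and (c).* By (a) for $L_\lambda$,
$$\lambda\chi(L_\lambda)=\sum_i\big(f_1(L_\lambda,X_i)+\eta(0)\big)-F.$$
Theorem 4 now gives the formula for $Z_\lambda$.

By uniqueness, the solutions for $L_\lambda$ converge uniformly to the one for $\mu$. By (C), the Fredholm series converge termwise. Hadamard's inequality bounds their $k$th terms by $C^kk^{k/2}/k!$. Thus $\Delta(L_\lambda)\to\Delta(\mu)$, and the limit is positive by Lemma 5.

By Corollary 7, the integral of a continuous function against either empirical measure in (c) has variance $O(1/\lambda)$. The same corollary and the convergence of solutions show that its mean has the stated limit. ∎

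## 4. Proof of Theorem 2

### 4.1 Random capacities

A nonincreasing $\phi$ is a mixture of hard capacity constraints, and these are log-concave. Give $\mathcal C=\mathbb N_0\cup\{\infty\}$ a metric for its usual compact topology. Let $\pi$ be the law on $\mathcal C$ with $\pi([m,\infty])=\phi(m)$. Put
$$
\mathcal E_c(s)=\sum_{m\le c}\frac{s^m}{m!},\qquad\xi_c=\log\mathcal E_c,\qquad\pi^s(c)=\frac{\pi(c)\mathcal E_c(s)}{Q(s)} .
$$
For a law $\nu$ on $\mathcal C$ write $\xi_\nu=\sum_c\nu(c)\xi_c$. The function $\xi_c(s)$ and its $s$-derivatives are jointly continuous in $(c,s)$. From $Q=\sum_c\pi(c)\mathcal E_c$ we get
$$
\xi_\nu(s)-\mathrm{KL}(\nu|\pi)=q(s)-\mathrm{KL}(\nu|\pi^s),\tag{15}
$$
$$
\sum_c\pi^s(c)\xi_c'(s)=q'(s),\qquad\sum_c\pi^s(c)\xi_c''(s)=q''(s)-\operatorname{Var}_{\pi^s}\xi_c'(s)\le q''(s).\tag{16}
$$

A *profile* is a vector $\boldsymbol\nu=(\nu_1,\dots,\nu_n)$ of laws on $\mathcal C$. The pair $(p,\sum_j\xi_{\nu_j}(t_j))$ is tame. Denote its values by $F(\boldsymbol\nu)$ and $Y(\boldsymbol\nu)$, and set
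$$
\Phi(\boldsymbol\nu)=F(\boldsymbol\nu)-\sum_j\mathrm{KL}(\nu_j|\pi).
$$
Identify $\mathbf c\in\mathcal C^n$ with a profile of point masses. Let $\mathbb E$ refer to $\mathbf c\sim\pi^{\otimes n}$. Theorem 4 and Lemma 5 are uniform in $\mathbf c$, so
$$
\hat Z_\lambda=(1+O(1/n))\,\mathbb EY(\mathbf c),\qquad\log Y(\mathbf c)=F(\mathbf c)+O(1).\tag{17}
$$
Using the bounded Lipschitz norm on $W\times\mathcal C$, define
$$
d_k(\boldsymbol\nu,\boldsymbol\nu')=\Big\|\frac1n\sum_{j\le k}\delta_{X_j}\otimes(\nu_j-\nu_j')\Big\|_{\rm BL},\qquad d=\max_{k\le n}d_k.
$$

### 4.2 Part (a)

**Step 1: $\log\hat Z_\lambda\ge\sup\Phi-O(1)$.** Given $\boldsymbol\nu$, replace each $\nu_j$ in turn by a point mass at an independent $c_j\sim\nu_j$. By (7), each change in $F$ has conditional mean $O(1/n)$. So $F(\mathbf c)$ has mean $F(\boldsymbol\nu)+O(1)$ under $\bigotimes_j\nu_j$. Apply the Gibbs variational inequality to (17).

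**Step 2: $\log\hat Z_\lambda\le\sup\Phi+o(n)$.** Partition $[0,1]\times W\times\mathcal C$ into finitely many product cells, using intervals in the first factor. The *type* of $\mathbf c$ records the number of points $(j/n,X_j,c_j)$ in each cell. Let the mesh tend to zero so slowly that there are $e^{o(n)}$ types.

For a type class $S$ of positive probability, let $\nu_j^S$ be the conditional law of $c_j$ given $S$. Superadditivity of relative entropy gives
$$-\log\pi^{\otimes n}(S)\ge\sum_j\mathrm{KL}(\nu_j^S|\pi).$$
For $\mathbf c\in S$, the profiles $\mathbf c$ and $\boldsymbol\nu^S$ give equal mass to each cell. Hence $d(\mathbf c,\boldsymbol\nu^S)=o(1)$ uniformly.

Along the segment between these two profiles, $\dot F=\sum_j(\xi_{c_j}-\xi_{\nu_j^S})(t_j)$. This is $o(n)$ uniformly. Indeed, by (C), along subsequences the $t_j$ are uniformly close to the values at $X_j$ of a fixed continuous function. Therefore
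$$
\mathbb E[Y(\mathbf c);S]\le e^{\Phi(\boldsymbol\nu^S)+o(n)}.\tag{18}
$$
Summing over types proves the claim.

**Step 3: $\liminf n^{-1}\sup\Phi\ge-\inf J$.** Take a setting with $J<\infty$. For each $x$, give $(m,c)$ the law $\sigma_x(m)\pi(c)\mathbf 1_{m\le c}/\phi(m)$, and let $\nu_x$ be its $c$-marginal.

Couple $X\sim\bar\mu$ with a uniform index $\iota\in[n]$ so that $|X-X_\iota|\to0$ in probability. Let $\nu_j$ be the conditional mean of $\nu_X$ given $\iota=j$. Then $n^{-1}\sum_j\delta_{X_j}\otimes\nu_j\to\bar\mu(dx)\nu_x(dc)$ weakly. By Jensen's inequality,
$$n^{-1}\sum_j\mathrm{KL}(\nu_j|\pi)\le\int\mathrm{KL}(\nu_x|\pi)\,d\bar\mu.$$
By (C), every subsequence has a further one along which
$$
n^{-1}F(\boldsymbol\nu)\to\mathsf p(u\bar\mu)+\int\big(\xi_{\nu_x}(t)-ut\big)d\bar\mu,
$$
for some continuous $t$ and $u(x)=\xi_{\nu_x}'(t(x))$.

The entropy chain rule and the Gibbs inequality give, for $s>0$,
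$$
\sum_m\sigma_x(m)\log\frac{\sigma_x(m)m!}{\phi(m)}\ge\mathrm{KL}(\nu_x|\pi)+\rho\log s-\xi_{\nu_x}(s).
$$
If $\rho(x)>0$, then $u(x)>0$, and we take $s=\rho/u$. Otherwise we let $s\downarrow0$. Concavity gives $\xi_{\nu_x}(s)\le\xi_{\nu_x}(t)+u(s-t)$, so
$$
\jmath\ge\mathrm{KL}(\nu_x|\pi)-\rho\log u-\xi_{\nu_x}(t)+ut .
$$
As $u\le1$, this shows that $\rho\log u$ is integrable. By the Gibbs inequality, the first term of $J$ is at least $\int\rho\log u\,d\bar\mu-\mathsf p(u\bar\mu)$. Adding the two bounds gives $\liminf n^{-1}\Phi(\boldsymbol\nu)\ge-J$.

**Step 4: near-maximisers.** Suppose $\Phi(\boldsymbol\nu)\ge\sup\Phi-o(n)$ along some sequence. We show that along a subsequence there is a solution $(u^*,t^*)$ with
$$
n^{-1}\Phi(\boldsymbol\nu)\to\mathsf F(u^*,t^*),\qquad\sum_j\|\nu_j-\pi^{t^*(X_j)}\|_1=o(n).\tag{19}
$$
Let $(u,t)$ be the saddle of $\boldsymbol\nu$, and put $\mathcal K=\sum_j\mathrm{KL}(\nu_j|\pi^{t_j})$. Replacing each $\nu_j$ by $(1-s)\nu_j+s\pi^{t_j}$ is a perturbation of size $O(sn)$. By (7), (15) and convexity of $\mathrm{KL}$, it increases $\Phi$ by at least $s\mathcal K-Cs^2n$. Since $s\in(0,1)$ is arbitrary, $\mathcal K=o(n)$.

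Pinsker's inequality gives $\sum_j\|\nu_j-\pi^{t_j}\|_1=o(n)$. By (16), $\sum_j|u_j-q'(t_j)|=o(n)$. By (15),
$$\Phi(\boldsymbol\nu)=p(u)-u\cdot t+\sum_jq(t_j)-\mathcal K.$$
Now (C) yields (19).

Step 4 provides a solution with $\mathsf F=\limsup n^{-1}\sup\Phi$. Every solution has $\mathsf F\le-\inf J$, by (4). Together with Step 3 this shows
$$
n^{-1}\sup\Phi\to\max\mathsf F=-\min J.
$$
In particular, the solution in (19) is maximal. Steps 1 and 2 complete the proof of (a).

### 4.3 Part (b)

**Step 5: a consequence of stability.** Let $(u,t)$ be a stable solution. Let $\bar D\le q''(t)$ be measurable, with $\bar V=1+t\bar D/u$ bounded below by a positive constant. We claim that $f=\mathsf K\bar Df$ forces $f=0$.

Put $h_1=\sqrt{u/t}\,f$ and $h_2=(\bar V-1)h_1$. Then $h=h_1+h_2$ satisfies $h=\bar Vh_1=\Sigma h_2$. Hence $(\Sigma^{-1}+\bar V^{-1}-I)h=0$. Since $\bar V^{-1}\ge V^{-1}$, stability gives $h=0$, and so $f=0$.

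Take $\bar D=q''(t)$. The Fredholm alternative gives $\Delta\ne0$. The inverse function theorem for $t\mapsto t-T_{q'(t)\bar\mu}$ on $C(W)$ shows that the solution is isolated. The maximal solutions form a compact set, by (C) with $\mu$ held fixed. So there are finitely many.

**Step 6: localisation.** Let $\boldsymbol\nu^\alpha=(\pi^{t^\alpha(X_j)})_j$ and $\mathcal G_\alpha=\{\mathbf c:d(\mathbf c,\boldsymbol\nu^\alpha)\le\delta\}$. For every fixed $\delta>0$,
$$
\limsup n^{-1}\log\mathbb E\Big[Y(\mathbf c);\ \mathbf c\notin\bigcup_\alpha\mathcal G_\alpha\Big]<\max\mathsf F.\tag{20}
$$
Otherwise (18) gives, along a subsequence, classes $S$ with $\Phi(\boldsymbol\nu^S)\ge\sup\Phi-o(n)$ that contain some $\mathbf c\notin\bigcup\mathcal G_\alpha$. This contradicts (19), because $d(\mathbf c,\boldsymbol\nu^S)\to0$.

**Step 7: local saddles.** Fix $\alpha$ and put $t^*_j=t^\alpha(X_j)$. Given $k<n$ and $c_1,\dots,c_k$, a *hybrid* is a pair $(p,\sum_jq_j)$ with

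- $q_j=\xi_{c_j}$ for $j\le k$;
- $q_{k+1}=(1-s)q+s\xi_c$ for some $s\in[0,1]$ and $c\in\mathcal C$;
- $q_j=q$ for $j>k+1$.

Hybrids are regular. Let $\Gamma(t)=\nabla p((q_j'(t_j))_j)$, and abbreviate $d_k=d_k(\mathbf c,\boldsymbol\nu^\alpha)$. Operator norms in this step are on $\ell^\infty$. We claim that, along any sequence of hybrids with $\lambda\to\infty$ and $d_k\to0$,
$$
|\Gamma(t^*)-t^*|_\infty\to0,\qquad\limsup\|(I-\Gamma'(t^*))^{-1}\|<\infty.\tag{21}
$$

By (16), $n^{-1}\sum_jq_j'(t_j^*)\delta_{X_j}\to u^\alpha\bar\mu$. So (C) gives the first assertion.

Along a subsequence, $n^{-1}\sum_jq_j''(t_j^*)\delta_{X_j}\to\bar D\bar\mu$. Here $\bar D$ is pointwise a convex combination of $q''(t^\alpha)$ and $\sum_c\pi^{t^\alpha}(c)\xi_c''(t^\alpha)$. By (5) and (16), Step 5 applies to $\bar D$.

If the second assertion failed, there would be vectors $f_\lambda$ with $|f_\lambda|_\infty=1$ and $|f_\lambda-\Gamma'(t^*)f_\lambda|_\infty\to0$. By (C), the vectors $\Gamma'(t^*)f_\lambda$ are restrictions to the users of an equicontinuous bounded sequence in $C(W)$. A subsequential limit $f$ is nonzero and satisfies $f=\mathsf K\bar Df$ everywhere on $W$. This contradicts Step 5 and proves (21).

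By regularity, $\Gamma'$ is Lipschitz, uniformly in $n$. Choose $\varepsilon>0$ small, then $\delta$ small, then $\lambda$ large. By (21), for every hybrid with $d_k\le\delta$ the map
$$
t\mapsto t+(I-\Gamma'(t^*))^{-1}(\Gamma(t)-t)
$$
is a $\frac12$-contraction of the ball $|t-t^*|_\infty\le\varepsilon$ into itself. So the hybrid has exactly one saddle in this ball, and it is continuous in $s$. At that saddle $\|R\|=O(1)$, hence $|G|_\infty=O(1/n)$ and Lemma 6 applies.

Write $t^{(k)},Y_k$ for these local objects when exactly $c_1,\dots,c_k$ have been inserted. Then $Y_n=Y(\mathbf c)$ by Lemma 5. By (21), $|t^{(0)}-t^*|_\infty\to0$. With (C), this gives the solution for $L_\lambda$ asserted in the theorem.

Distinct solutions differ on $\operatorname{supp}\mu$. Hence, for small $\varepsilon$ and large $\lambda$, the balls for different $\alpha$ are disjoint, and so are the sets $\mathcal G_\alpha$.

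**Step 8: summing over $\mathcal G_\alpha$.** Suppose $d_k\le\delta$, and put $j=k+1$. Let $B_c=\mathcal E_c/Q$, viewed as a function of $t_j$. For $c_j=c$, Lemma 6 gives, uniformly in $c$,
$$
Y_{k+1}/Y_k=B_c+\mathcal TB_c+O(n^{-2})=B_c\,(1+O(1/n)).
$$
Since $\sum_c\pi(c)B_c\equiv1$ and $\mathcal T1=0$,
$$
\sum_c\pi(c)Y_{k+1}=Y_k(1+O(n^{-2})).
$$
Generate capacities successively, choosing $c_{k+1}=c$ with probability proportional to $\pi(c)Y_{k+1}$. Stop if $d_k>\delta$, and call the resulting law $\hat{\mathbb P}$. Telescoping gives
$$
\mathbb E[Y(\mathbf c);\mathcal G_\alpha]=Y_0\,\hat{\mathbb P}(\mathcal G_\alpha)\,(1+O(1/n)).\tag{22}
$$

It remains to show that stopping is unlikely. Until stopping, the transition probabilities are $\pi^{s}(c)(1+O(1/n))$ with $s=t^{(k)}_j$. By (8),
$$
t_l^{(k+1)}-t_l^{(k)}=G_{lj}\big(\xi_c'(s)-q'(s)\big)+O(n^{-2}).
$$
These increments are $O(1/n)$, and by (16) their conditional means are $O(n^{-2})$. Azuma's inequality and a union bound give $|t^{(k)}-t^{(0)}|_\infty\le n^{-1/4}$ up to stopping, outside an event of probability $O(1/n)$. On the remaining event, all transition laws are uniformly within $o(1)$ of $\nu_j^\alpha$ in total variation.

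Now take a finite $\delta/4$-net, in supremum norm, of the bounded Lipschitz unit ball on $W\times\mathcal C$. For each $g$ in the net, apply Azuma's inequality to the partial sums of $g(X_j,c_j)$ minus their conditional means. Outside a further event of exponentially small probability, $d_k\le3\delta/4+o(1)$ up to and including the stopping time. So the process does not stop, and $\hat{\mathbb P}(\mathcal G_\alpha)=1-O(1/n)$.

Along the hybrids of any $\mathbf c\in\mathcal G_\alpha$, the determinant $\det(I-KD)$ is continuous and never zero. At the end it is positive by Lemma 5. Thus $\Delta^\alpha_\lambda>0$ and $Y_0=e^{n\mathsf F_\lambda^\alpha}(\Delta_\lambda^\alpha)^{-1/2}$. As in §3, $\mathsf F^\alpha_\lambda\to\max\mathsf F$ and $\Delta_\lambda^\alpha\to\Delta^\alpha$, which is nonzero by Step 5. Now (17), (20) and (22) prove (b).

### 4.4 Part (c)

Let $k_{\max}=2$. Then $\rho\bar\mu$ is the relay marginal of the one-relay part of $\bar\mu(dx)\kappa_x(dw)$. The log-sum inequality, together with $y\log(y/z)\ge y-z$ for the direct routes, gives
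$$\int\mathrm{KL}(\kappa_x|\kappa^*_x)\,d\bar\mu\ge\int\mathfrak h\,d\bar\mu.$$
By (14), $J+\mathsf F\ge\int\mathrm{KL}(\sigma_x|\sigma_x^*)\,d\bar\mu$ for every solution. So (4) is a minimiser, and any minimiser has $\sigma=\sigma^*$. Then $\mathfrak h=0$, and (14) gives $\kappa=\kappa^*$. The same argument applies to $L_\lambda$.

Finally, $P(x,\cdot)$ is affine, so $\mathsf K\preceq0$ and $\Sigma^{-1}\succeq I$. The unique solution is therefore stable, and (b) applies. ∎

## 5. Proof of Theorem 3

Here $f_k(\mu,\cdot)=k\gamma\mu(W)$. Put $M=1000$ and $\epsilon=10^{-4}$. For $z\in[0,1]$ define $\varphi_z(0)=1$ and
$$
\varphi_z(m)=\epsilon e^{-m^2}+zM!\,\mathbf 1_{m=M}\quad(m\ge1),\qquad\eta_z(m)=-\log\varphi_z(m)-\gamma\mu(W)m .
$$
Each $\eta_z$ is finite, eventually increasing and superlinear, so (H) holds.

Changing $b_0$ rescales $u$ and $t$ by reciprocal factors and leaves $J$ and $\mathsf F$ unchanged. We may therefore compute with $a\equiv1$ and $\phi=\varphi_z$. The solutions are the constants satisfying
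$$
t=\frac{1+2u}{1+u+u^2},\qquad u=q'(t),\qquad\text{with}\quad\mathsf F=\log(1+u+u^2)-ut+q(t).
$$
Every solution has $t\le2$ and $2\ge ut\ge Mzt^M/Q(t)$. Also $Q(t)\le1+8\epsilon+zt^M$. Hence
$$
Q(t)\le\frac{1+8\epsilon}{1-2/M},\qquad\text{so}\qquad q(t)<0.003 .\tag{23}
$$
We make three observations.

1. No maximal solution has $u=1/4$. Such a solution would have $\mathsf F<\log\frac{21}{16}-\frac27+0.003<0$. But $\max\mathsf F\ge0$, because the setting with only direct routes has $J=0$.
2. For $z=0$, every solution has $u\le Q'(2)\le8\epsilon<1/4$.
3. For $z=1$, every solution has $u>1/4$. Otherwise $t\ge1$ and $Q(t)\ge2$, contradicting (23).

We have $|J_z-J_{z'}|\le|\log\varphi_z(M)-\log\varphi_{z'}(M)|$ wherever these functionals are finite. So $\max\mathsf F=-\min J_z$ is continuous in $z$. The triples $(z,u,t)$ given by maximal solutions therefore form a compact set.

Consider the set of $z$ admitting a maximal solution with $u\le1/4$, and the corresponding set for $u\ge1/4$. Both are closed and nonempty, and together they cover $[0,1]$. Hence they intersect. At a common $z$, observation 1 gives maximal solutions with $u_-<1/4<u_+$. By Theorem 2(a), both define minimisers.

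In these minimisers the number of relays has law proportional to $(1,u_\pm,u_\pm^2)$. Given that number, the relays are independent with law $\bar\mu$. By the strict Cauchy–Schwarz inequality, the average $(y_0,y_1,y_2)$ of the two laws satisfies $y_1^2<y_0y_2$.

In the midpoint setting, replace this average by the law proportional to $(1,v,v^2)$ with the same mean. This preserves $\rho$ and $\sigma$. It strictly lowers the first term $\sum_ry_r\log y_r$ of $J$, because the new law is the unique entropy maximiser with that mean. So the midpoint is not a minimiser. ∎
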